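# Short proofs of the realization theorem and the Poincaré–Alexander identity for end curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almirón, Moyano-Fernández and Olivares-Fernández proved that every complete intersection numerical semigroup is the value semigroup of an end curve on a splice quotient singularity with integral homology sphere link. We prove this by writing down the equations of the surface. They depend on one large prime, and the end curve is the monomial curve itself. We also give a direct algebraic proof of their second main result, which identifies the Poincaré series of a union of end curves with its Alexander polynomial.

## 1. Results

A numerical semigroup $S$ is a *complete intersection* if $\mathbb C[S]$ is a complete intersection ring. The main theorem of [AMO] is the following (Theorem 3.19 there).

**Theorem A.** *Let $S$ be a complete intersection numerical semigroup. There is a splice quotient singularity $(X,0)$ with integral homology sphere link and an end curve $C\subset X$ whose value semigroup is $S$.*

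**Previous work.** Delorme [D] showed that the equations of $\mathbb C[S]$ are organized by a binary tree. Neumann and Wahl [NW1, NW2] introduced splice quotients and showed that, for integral homology sphere links, end curves have complete intersection semigroups.

The only earlier proof of Theorem A that I know is in [AMO]. It first builds a rooted splice diagram from Delorme's tree, by an induction with three cases. A second recursion then changes the weights pointing to the root, one at a time. At each step an auxiliary semigroup, which depends on the earlier choices, is shown to be numerical, and the next weight is chosen subject to a congruence and two inequalities. Finally, a deformation argument identifies the value semigroup.

**What is new.** We use the same tree and the same weights pointing away from the root. Two observations replace the rest.

1. At distance $m$ from the root, the weight pointing to the root can be taken to be $p^m$, for a single large prime $p$. The semigroup condition at a node can then be met by the leaves below its *sibling*, and it says only that a large integer lies in a fixed numerical semigroup. This removes the recursive choice of weights and the auxiliary semigroups.
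2. The monomial pointing to the root can be taken divisible by the root variable. The end curve is then exactly the monomial curve of $S$. This removes the deformation argument and gives a conclusion stronger than Theorem A.

The proof is in Section 3. From singularity theory it uses only the basic theorem of Neumann and Wahl on which the definition of splice quotients rests, and which [AMO] also uses. We prove what we need from Delorme.

Section 4 is independent of Section 3. It reproves the second main result of [AMO] (Theorem 4.7 and Corollary 4.12 there), which extends a theorem of Campillo, Delgado and Gusein-Zade on plane curves [CDG].

**Theorem B.** *Let $X$ be a splice quotient singularity with integral homology sphere link. Let $z_1,\dots,z_n$ be reduced end-curve functions, one for each leaf of a good resolution. Let $C=\{z_1\cdots z_k=0\}$, with Poincaré series $P_C$. The Alexander polynomial of the link of $C$ is $P_C$ if $k\ge2$, and $(1-t)P_C$ if $k=1$.*

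For $k\geq2$, the proof in [AMO] uses Némethi's theorem on divisorial Poincaré series [N], his theorem on reducing the number of variables, and a limit theorem of Némethi and Veys [NV]. We replace these three results by a dimension count and a Koszul complex.

## 2. Splice type equations

A *splice diagram* $\Lambda$ is a finite tree whose vertices $y$ have valency $\delta_y=1$ (*leaves*) or $\delta_y\ge3$ (*nodes*). Each edge $e$ at a node $v$ carries a positive integer weight $d_{ve}$. We require two conditions.

- The weights at each node are pairwise coprime.
- Each edge joining two nodes has positive *determinant*. This is the product of the two weights on the edge minus the product of the weights adjacent to it.

The *branch* $\Lambda_{ve}$ is the part of the tree cut off from $v$ by $e$. For distinct vertices $y,y'$, let $\ell_{yy'}$ be the product of the weights adjacent to, but not on, the path between them. Let $\ell'_{yy'}$ be the same product without the weights at $y$ and $y'$. For a node $v$, put $d_v=\ell_{vv}=\prod_e d_{ve}$.

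Attach a variable $z_j$ to each leaf $j$. A monomial $M_{ve}=\prod z_j^{\alpha_j}$ in the variables of $\Lambda_{ve}$ is *admissible* if
$$\sum_j\alpha_j\ell'_{vj}=d_{ve}.$$
The *semigroup condition* says that admissible monomials exist for all $v$ and $e$. A *splice type system* has $\delta_v-2$ equations at each node $v$, of the form
$$F=\sum_e c_{F,e}M_{ve}+H_F=0. \tag{1}$$
At each node, all maximal minors of the matrix $(c_{F,e})$ must be nonzero. Each $H_F$ is a convergent series whose monomials have weight greater than $d_v$ when $z_j$ has weight $\ell_{vj}$.

**The Neumann–Wahl theorem** ([NW1, Theorems 2.6 and 7.2]; see also [NW2, Theorem 2.1]). *Suppose that the weights on edges ending in leaves exceed $1$. A splice type system defines an isolated complete intersection surface singularity whose link is the integral homology sphere with diagram $\Lambda$. For each leaf $j$, the curve $\{z_j=0\}$ is an end curve for $j$.*

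These singularities are splice quotients, the discriminant group being trivial. As in [AMO], we also count $(\mathbb C^2,0)$, with its coordinate axes as end curves.

## 3. Proof of Theorem A

For $S=\mathbb N$, take an axis in $\mathbb C^2$. Otherwise let $a_0,\dots,a_g$ be the minimal generators of $S$, and put $\deg x_j=a_j$. The kernel $\mathfrak p$ of
$$\mathbb C[x_0,\dots,x_g]\to\mathbb C[t],\qquad x_j\mapsto t^{a_j},$$
is generated by $g$ elements and is spanned by homogeneous binomials $x^\alpha-x^\beta$. By the graded Nakayama lemma, $g$ of these binomials generate $\mathfrak p$. Fix them.

We draw binary trees with their leaves $0,\dots,g$ at the bottom, and count each vertex as lying below itself. For a vertex $y$, put
$$r_y=\gcd(a_j: j\text{ below }y),\qquad S_y=\langle a_j/r_y: j\text{ below }y\rangle .$$
Each $S_y$ contains all large integers.

### Delorme's tree

The following lemma is due to Delorme [D]. We include a proof for completeness.

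**Lemma 1.** *The $g$ binomials can be indexed as $f_v$ by the nodes of a binary tree with leaves $0,\dots,g$, so that the following holds. If $v$ has children $u,u'$, then one monomial of $f_v$ uses only variables below $u$, the other uses only variables below $u'$, and*
$$\deg f_v=\operatorname{lcm}(r_u,r_{u'})=r_ur_{u'}/r_v .$$

*Proof.* Start with $g+1$ one-vertex trees and join them two at a time, using one binomial for each join. Suppose $q\ge2$ trees remain, and hence $q-1$ unused binomials.

For each tree, consider the point with coordinates $1$ on its leaves and $0$ elsewhere. The used binomials vanish there. The ideal $\mathfrak p$ does not, since it contains every $x_i^{a_j}-x_j^{a_i}$. So some unused binomial has a monomial involving only the variables of this tree. Two of the $q$ trees select the same binomial, and they select different monomials of it. Join them at a new node labelled by this binomial.

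It remains to compute degrees. The exponent differences $\alpha-\beta$ of the $f_v$ generate
$$K=\Big\{c\in\mathbb Z^{g+1}:\sum c_ja_j=0\Big\},$$
because $\mathfrak p$ maps to zero in the group algebra of $\mathbb Z^{g+1}$ modulo these differences. They are therefore a basis of $K$. Let $K_v\subset K$ consist of the vectors supported below $v$. The nodes below $v$ contribute $\operatorname{rank}K_v$ of the basis vectors, all in $K_v$, so these generate $K_v$. The map $c\mapsto\sum_{j\text{ below }u}c_ja_j$ sends $K_v$ onto $r_u\mathbb Z\cap r_{u'}\mathbb Z$. It sends the vector of $v$ to $\pm\deg f_v$ and the other generators to $0$. ∎

### The surface

Attach a new leaf $w$, with variable $z$, above the top node. Write $|v|$ for the distance from $v$ to $w$. Choose a prime $p$ dividing no $a_j$ such that, for every node $v$ with a sibling $s$,
$$p\,r_s>\deg f_v\qquad\text{and}\qquad p-r_v\in S_s. \tag{2}$$
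Every large prime will do. By (2), there is a monomial $x^{\gamma_v}$ of degree $r_s(p-r_v)$ in the variables below $s$. Define $X\subset\mathbb C^{g+2}$ by
$$\boxed{\;f_v=z^{p}\ \text{ at the top node},\qquad f_v=z^{p^{|v|-1}}x^{\gamma_v}\ \text{ at every other node}.\;} \tag{3}$$

At a node $v$ with children $u,u'$, put the weights
$$r_{u'}/r_v\ \text{ towards }u,\qquad r_u/r_v\ \text{ towards }u',\qquad p^{|v|}\ \text{ towards }w.$$
They are pairwise coprime. We check that (3) is a splice type system for this diagram.

*Determinants.* If the node $v$ has parent node $y$ and sibling $s$, the determinant of the edge $yv$ is
$$p^{|v|}\frac{r_s}{r_y}-p^{|v|-1}\frac{r_v}{r_y}\cdot\frac{r_ur_{u'}}{r_v^2}
=\frac{p^{|v|-1}}{r_y}\,\big(p\,r_s-\deg f_v\big)>0 .$$

*Admissibility.* A path descending from a node $v$ to its child $u$ passes by the weight $r_u/r_v$. These ratios telescope, and $r=1$ at the top node. Hence
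$$\ell'_{vj}=\frac{a_j}{r_u}\ \ (j\text{ below }u),\qquad
\ell'_{vw}=r_v,\qquad
\ell'_{vj}=p^{|v|-1}\frac{a_j}{r_s}\ \ (j\text{ below }s).$$
The monomial of $f_v$ below $u$ is admissible because $\deg f_v/r_u=r_{u'}/r_v$. The same holds for $u'$. At the top node, $z^p$ is admissible. At any other node, the right side of (3) is admissible because
$$p^{|v|-1}\,r_v+p^{|v|-1}(p-r_v)=p^{|v|}.$$

*Leaf weights.* The weight on the edge to $w$ is $p>1$. If the edge from $v$ to a leaf $j$ had weight $1$, then $x_j$ would be a monomial of $f_v$. The generator $a_j$ would then be redundant.

By the Neumann–Wahl theorem, $(X,0)$ is a splice quotient singularity with integral homology sphere link, and $C=X\cap\{z=0\}$ is an end curve. Setting $z=0$ in (3) leaves the equations $f_v=0$. So $C$ is the monomial curve $t\mapsto(t^{a_0},\dots,t^{a_g})$, and its value semigroup is $S$. This proves Theorem A. ∎

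**Example.** For $S=\langle10,14,15,21\rangle$, the example treated in [AMO], the prime $p=11$ satisfies (2). The surface is
$$x_0^2x_2-x_1x_3=z^{11},\qquad x_0^3-x_2^2=z^{11}x_3^2,\qquad x_1^3-x_3^2=z^{11}x_0^2 .$$

## 4. Proof of Theorem B

We compare the filtration defined by $C$ with a monomial filtration of the ambient space, using the extended Rees algebra. Filtrations induced from the ambient space were studied by Lemahieu [L] and Hamm [H]. Inequality (5) and Lemma 2 go back to [NW1, §3] and [NW2, §3]. Lemma 4 extends to several weights the regular sequence argument given for one weight in [NW1, §3].

### Setting

Let $\Lambda$ be the splice diagram of the resolution, with leaves $1,\dots,n$. Leaf weights equal to $1$ are now allowed, as is the diagram with two leaves and no node. Let $\nu_i$ be the order of vanishing on the normalization of $\{z_i=0\}$. Like [AMO], we use three standard facts to translate the statement into algebra.

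- The functions $z_1,\dots,z_n$ embed $X$ in $\mathbb C^n$ as the zero set of a splice type system (1), with $n-2$ equations. This is the End Curve Theorem [NW2, Theorem 4.1], [NW3].
- We have $\nu_i(z_j)=\ell_{ij}$ for $i\ne j$, since the linking numbers are entries of minus the inverse intersection matrix [NW1, Theorem 12.2].
- The Alexander polynomial is, up to a unit, the product in (4) below, multiplied by $1-t$ when $k=1$ [EN, Theorem 12.1].

Put $R=\mathbb C[[z_1,\dots,z_n]]$ and $\mathcal O=R/(F)$, where $(F)$ is the ideal of all the equations. For $l\in\mathbb N^n$, put
$$\mathcal F(l)=\{f\in\mathcal O:\nu_i(f)\ge l_i\text{ for all }i\},\qquad h(l)=\dim\mathcal O/\mathcal F(l).$$
Completing the local ring has not changed these finite codimensions.

Regard $\mathbb N^k$ as $\mathbb N^k\times\{0\}\subset\mathbb N^n$. Let $e_i$ be the standard basis vectors and $e_J=\sum_{i\in J}e_i$. The Poincaré series, written coefficientwise, is
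$$P_C=\sum_{l\in\mathbb N^k}(Dh)(l)\,t^l,\qquad (Dh)(l)=-\sum_{J\subset\{1,\dots,k\}}(-1)^{|J|}h(l+e_J).$$
We must prove
$$P_C=\prod_{y\notin\{1,\dots,k\}}\big(1-t_1^{\ell_{1y}}\cdots t_k^{\ell_{ky}}\big)^{\delta_y-2}, \tag{4}$$
where $y$ runs over vertices of $\Lambda$.

### Weights and monomials

Fix a large integer $N$ and set $\ell_{ii}=N$ for every leaf $i$. For each vertex $y$, put $\ell_y=(\ell_{1y},\dots,\ell_{ny})$. Give $z_j$ the vector weight $\ell_j$, and call the $i$-th coordinate of a weight the *$i$-weight*. For $l\in\mathbb Z^n$, let $I(l)\subset R$ be the ideal generated by the monomials of weight $\ge l$ in every coordinate.

For a node $v$ and leaves $i,j$, we have
$$d_v\,\ell_{ij}\ge\ell_{vi}\,\ell_{vj}, \tag{5}$$
with equality exactly when $i$ and $j$ lie in different branches at $v$. For $i=j$ this holds because $N$ is large. For $i\ne j$, let $u$ be the vertex nearest to $v$ on the path from $i$ to $j$. Then
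$$\frac{\ell_{vi}\ell_{vj}}{d_v\ell_{ij}}=\frac{\ell_{uv}^2}{d_ud_v}.$$
The right side is a product with one factor for each edge between $u$ and $v$: the product of the adjacent weights divided by the product of the two weights on the edge. Each factor is less than $1$, which proves (5).

Apply (5) to the variables of each monomial of an equation (1) at $v$. An admissible monomial satisfies $\sum\alpha_j\ell_{vj}=d_v$, so we obtain:

**(W)** *The monomial $M_{ve}$ has $i$-weight $\ell_{iv}$ if $i\notin\Lambda_{ve}$, and larger $i$-weight if $i\in\Lambda_{ve}$. Every monomial of $H_F$ has $i$-weight larger than $\ell_{iv}$.*

Write $a\sim b$ if $a=cb$ for some $c\in\mathbb C^*$. Cramer's rule and the condition on minors give:

**(M)** *Suppose that elements $m_e$ of a complex vector space satisfy the equations $\sum_ec_{F,e}m_e=0$ at a node. If one $m_e$ is zero, all the others are equivalent under $\sim$. In particular, if two are zero, all are.*

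**Lemma 2.** *Let $e$ be an edge at a vertex $v$. Give the variables $z_j$ of $\Lambda_{ve}$ the degrees $\ell'_{vj}$, and assign them values in a commutative $\mathbb C$-algebra. Suppose that at each node of $\Lambda_{ve}$ the admissible monomials pointing away from $v$ have equivalent values. Then any two monomials of the same degree have equivalent values.*

*Proof.* We use induction on the branch. The case of a single leaf is trivial. Otherwise let $u$ be the other end of $e$. Let $d_1,\dots,d_q$ be its outward weights, $d$ their product, and $M_1,\dots,M_q$ the corresponding admissible monomials.

Factor the two given monomials as $\prod U_s$ and $\prod V_s$ along the outward branches at $u$. Let $b_s=\deg U_s-\deg V_s$, computed with the degrees $\ell'_{uj}$. Then $\sum b_s\,d/d_s=0$. By coprimality, $b_s=n_sd_s$ for integers $n_s$ with $\sum n_s=0$.

By induction, $U_s\sim V_sM_s^{n_s}$ if $n_s\ge0$, and $V_s\sim U_sM_s^{-n_s}$ if $n_s<0$. So both monomials are equivalent to a common monomial times the same number of factors $M_s$. These factors are all equivalent. ∎

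### One valuation

**Lemma 3.** *For $0\le a\le N$, the ideal $\mathcal F(ae_i)$ is the image of $I(ae_i)$.*

*Proof.* The image lies in $\mathcal F(ae_i)$ because $\nu_i(z_j)\ge\ell_{ij}$ for all $j$.

Conversely, let $f\in R$ have $\nu_i(f)\ge a$, and suppose that its part $f_b$ of lowest $i$-weight has $i$-weight $b<a$. Since $b<N$, this part does not involve $z_i$. Let $F^0$ denote the part of lowest $i$-weight of an equation $F$. By (W) and (M), Lemma 2 applies to the algebra $\mathbb C[z]/(F^0)$, with $v=i$. Thus
$$f_b=cM+\sum q_FF^0,$$
where $c\in\mathbb C$, $M$ is a monomial of $f_b$, and each $q_FF^0$ is homogeneous of $i$-weight $b$.

Now $f-\sum q_FF$ equals $cM$ plus terms of higher $i$-weight. Since $\nu_i(M)=b<\nu_i(f)$, we get $c=0$. We have raised $b$ without changing the class of $f$ in $\mathcal O$. Repeat until $b\geq a$. ∎

### All valuations together

Let $B=\mathbb C[[Z_1,\dots,Z_n,T_1,\dots,T_n]]$, with $\deg Z_j=\ell_j$ and $\deg T_i=-e_i$. Embed $R$ in $B$ by $z_j=Z_jT^{\ell_j}$. Then $B$ is the direct product of its homogeneous parts
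$$B_l=T^{-l}I(l),\qquad l\in\mathbb Z^n .$$

For an equation $F$ at $v$, put $\tilde F=T^{-\ell_v}F$, and define $\tilde M_{ve}$ and $\tilde H_F$ in the same way. By (W), these all lie in $B$. Moreover, $\tilde H_F$ is divisible by every $T_i$, and $\tilde M_{ve}$ is $M_{ve}(Z)$ times a monomial involving exactly the $T_i$ with $i\in\Lambda_{ve}$.

**Lemma 4.** *For $i\ne j$, the $n-2$ series $\tilde F$, followed by $T_i$ and $T_j$, form a regular sequence in $B$.*

*Proof.* The ring $B$ is regular local of dimension $2n$. It suffices to show that these $n$ elements have a zero set of dimension at most $n$. We may drop the terms $\tilde H_F$, so the equations are polynomial. We show that $Z_sT_s=0$ for every $s$ at every solution.

Fix a solution and put $J=\{s:T_s=0\}$, so that $|J|\ge2$. Then $\tilde M_{ve}=0$ whenever $\Lambda_{ve}$ meets $J$. Let $s\notin J$, and let $v$ be the vertex nearest to $s$ in the subtree spanned by $J$. It is a node, and two of its branches meet $J$. By (M), all the monomials $\tilde M$ at $v$ vanish.

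The branch $\Lambda_{ve}$ containing $s$ misses $J$, so its $T$-coordinates are nonzero. Hence $M_{ve}(Z)=0$. At each node of this branch, the monomial $\tilde M$ pointing towards $v$ vanishes. By (M), Lemma 2 therefore applies to the $Z$-coordinates of the branch. It gives
$$Z_s^{d_{ve}}\sim M_{ve}(Z)^{\ell'_{vs}}=0. \qquad ∎$$

Put $A=B/(\tilde F)=\prod_lA_l$. Then $A_0=\mathcal O$. For $l\ge0$, the image of $I(l)$ in $\mathcal O$ is $T^lA_l=A_0\cap T^lA$.

By Lemma 4, each $T_i$ is a nonzerodivisor on $A$. Each $T_j$ with $j\neq i$ is a nonzerodivisor on $A/T_iA$, and hence on $A/T_i^aA$. It follows that $\bigcap_iT_i^{l_i}A=T^lA$. Together with Lemma 3, this gives
$$\mathcal F(l)=\bigcap_i\big(A_0\cap T_i^{l_i}A\big)=T^lA_l\qquad(0\le l_i\le N).$$

The Koszul complex of the $\tilde F$ resolves $A$, and it does so in each degree. Multiplication by $T^l$ embeds the degree $l$ part of the augmented complex in the degree $0$ part. The quotient is an exact complex of finite-dimensional spaces. Its Euler characteristic gives
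$$h(l)=\sum_E(-1)^{|E|}\dim R/I(l-\ell_E)\qquad(0\le l_i\le N). \tag{6}$$
Here $E$ runs over subsets of the set of equations, and $\ell_E$ is the sum of the degrees of the $\tilde F$ with $F\in E$.

Now take $l\in\mathbb N^k$ with all $l_i<N$. In (6), the coordinates beyond the $k$-th impose no condition. A monomial of weight $m$ contributes $1-\prod_{i\le k}\mathbf 1_{\{l_i\le m_i\}}$ to $\dim R/I(l)$. The operator $D$ turns this function of $l$ into $\prod_{i\le k}\mathbf 1_{\{l_i=m_i\}}$, and it commutes with shifts. So by (6), $(Dh)(l)$ is the coefficient of $t^l$ in
$$\prod_{v\text{ node}}(1-t^{\ell_v})^{\delta_v-2}\ \prod_{j=1}^n(1-t^{\ell_j})^{-1},\qquad\text{where } t^{\ell_y}=t_1^{\ell_{1y}}\cdots t_k^{\ell_{ky}} .$$
For $j\le k$, the monomial $t^{\ell_j}$ is divisible by $t_j^N$, so its factor does not affect this coefficient. The remaining factors form the product in (4). Since $N$ is arbitrarily large, (4) follows. This proves Theorem B. ∎

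Combining the two theorems, the knot cut out by $z=0$ in the link of (3) has Alexander polynomial $(1-t)\sum_{s\in S}t^s$.
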